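\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}
\begin{frontmatter}

\title{All-Order Flavor Separation of $\Lambda$ Fragmentation from the
$\bar{\Lambda}/\Lambda$ Ratio and $e^+e^-$ Hadron Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The six functions that describe the fragmentation of $u$, $d$, $s$
quarks and antiquarks into a $\Lambda$ are expressed in closed form
through measurable cross sections. The input consists of
Bessel-weighted electroproduction yields of $\Lambda$, $\bar{\Lambda}$
and mesons on protons and neutrons, and of the same hadrons produced
back to back in $e^+e^-$ annihilation. The formulas hold at leading
power to all orders in $\alpha_s$. They need no parametrization of the
parton distributions, no gluon fragmentation function, and no relation
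between the light flavors of the $\Lambda$. In particular they fix
$D_{\bar{u}}^{\Lambda}/D_u^{\Lambda}$ and
$D_u^{\Lambda}/D_s^{\Lambda}$, and they separate $D_s^{\Lambda}$ from
$D_{\bar{s}}^{\Lambda}$ even if the strange sea of the nucleon is
symmetric. The functions obtained are the transverse momentum dependent
ones in position space, and their connection with the collinear
functions is given.
\end{abstract}

\end{frontmatter}

In the absence of a $\Lambda$ target, the flavor structure of this
hyperon is studied mainly through quark fragmentation. Two basic
quantities are the ratio $D_{\bar{u}}^{\Lambda}/D_u^{\Lambda}$ of
unfavored to favored fragmentation and the flavor ratio
$D_u^{\Lambda}/D_s^{\Lambda}$. At $z\to1$ the latter tends to $0$ in a
quark-diquark model, to $1/4$ in an SU(3) symmetry model, and to $1/2$
in an analysis based on perturbative QCD (pQCD). Ma, Schmidt and Yang
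\cite{MSY} evaluated the $\bar{\Lambda}/\Lambda$ ratio in semi-inclusive
electroproduction at leading order in these models. They found that its
$x$-dependence responds to the first quantity and its $z$-dependence to
the second.

Existing ways of going back from data to the fragmentation functions
need further input. At leading order, proton and neutron yields give
$D_u^{\Lambda}$ and $D_{\bar{u}}^{\Lambda}$ once the $u$ and $d$
distributions are known, but give the strange functions only in the
products $(s\pm\bar{s})(D_s^{\Lambda}\pm D_{\bar{s}}^{\Lambda})$
\cite{CL01,ABDLM}. Neutrino beams supply other combinations \cite{MS}.
Differences of hadron and antihadron cross sections can be used beyond
leading order, with the valence distributions as input, but
$D_s-D_{\bar{s}}$ is again multiplied by the small $s-\bar{s}$
\cite{CL09}. The double-tag method in $e^+e^-$ annihilation
\cite{LM,OPAL} avoids parton distributions. As applied in
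Ref.~\cite{OPAL}, it sums over charge conjugate states, relates
$u\to\Lambda$ to $d\to\Lambda$, and takes the correlation between the
hemispheres from a simulation. Global fits have progressed from
next-to-leading order for $\Lambda+\bar{\Lambda}$ \cite{NPC} to
next-to-next-to-leading order with $\Lambda$ and $\bar{\Lambda}$
separated \cite{MAP}. The latter fit uses an external set of parton
distributions and assumes
$D_{\bar{u}}^{\Lambda}=D_{\bar{d}}^{\Lambda}=D_{\bar{s}}^{\Lambda}$.

In this letter we solve the inverse problem for all six light quark and
antiquark functions, in closed form and to all orders in $\alpha_s$. We
borrow two ideas. One is Bessel weighting, for which Boer, Gamberg,
Musch and Prokudin showed that soft radiation cancels in ratios
\cite{BGMP}. The other is that hadron pairs give equations quadratic in
the fragmentation functions \cite{LM}. The new step is to use the pair
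cross sections as a scalar product in which different flavors are
orthogonal. The flavors are then separated by an orthogonal projection
of the electroproduction yields, from which the parton distributions
drop out.

We consider $eN\to e\,hX$ with $N=p,n$, and $e^+e^-\to hh'X$ with $h$
and $h'$ nearly back to back. Both processes are unpolarized and proceed
through one photon. The variables $x$, $y$, $z$ and $Q^2$ have their
usual meaning, and the label $h$ stands for a hadron species together
with a bin in $z$. Let $q_T$ be the transverse momentum of the photon in
a frame where $N$ and $h$, or $h$ and $h'$, are collinear. In
electroproduction $q_T\simeq P_{hT}/z$. We fix a transverse distance
$b\gg1/Q$, the same in both processes, and define
\begin{equation}
\begin{split}
W_N^h&=\int\d^2q_T\,J_0(bq_T)\,
\frac{\d\sigma^{eN\to ehX}}{\d x\,\d y\,\d z\,\d^2q_T},\\
E^{hh'}&=\int\d^2q_T\,J_0(bq_T)\,
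\frac{\d\sigma^{e^+e^-\to hh'X}}{\d z\,\d z'\,\d^2q_T}.
\end{split}
\label{def}
\end{equation}

Our dynamical input is the transverse momentum dependent (TMD)
factorization theorem \cite{CS,JMY,Collins}. It states that, at leading
power and to all orders in $\alpha_s$,
\begin{equation}
\begin{split}
W_N^h&=K\sum_q w_q\left(q_N D_q^h+\bar{q}_N D_{\bar{q}}^h\right),\\
E^{hh'}&=K'\sum_q w_q\left(D_q^hD_{\bar{q}}^{h'}
+D_{\bar{q}}^hD_q^{h'}\right).
\end{split}
\label{fact}
\end{equation}
These are ordinary products of the real functions $q_N(x,b)$ and
$D_q^h(z,b)$, and there is no gluon term. The $D_q^h$ are the same in
the two processes \cite{CM,Collins}, and we normalize them so that they
reduce to the collinear functions at lowest order. Evolution multiplies
every quark TMD function by a common positive factor. We may therefore
refer all of them to one scale and include this factor in $K$ and $K'$,
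which are positive and independent of $N$, $h$, $h'$, $z$ and $z'$.

The weight $w_q$ is proportional to the squared quark form factor
$|e_qF_{\rm ns}+F_{\rm s}\sum_f e_f|^2$, where the singlet part
$F_{\rm s}$ starts at three loops \cite{FF}. For three flavors
$\sum_fe_f=0$, so that to all orders
\begin{equation}
w_u=4,\qquad w_d=w_s=1.
\end{equation}
When charm is active we first set $w_c=4$, and restore the singlet term
below. Besides Eq.~(\ref{fact}) we use charge conjugation,
$D_q^{\bar{h}}=D_{\bar{q}}^h$, and charge symmetry of the nucleon, by
which the neutron distributions follow from the proton ones
$u,d,s,\ldots$ on exchanging $u$ and $d$.

Define $q^\pm=q\pm\bar{q}$, $D_q^{h\pm}=D_q^h\pm D_{\bar{q}}^h$,
$W_N^{h\pm}=W_N^h\pm W_N^{\bar{h}}$ and
$E^\pm_{hh'}=E^{h\bar{h}'}\pm E^{hh'}$. We absorb $\sqrt{K'}$ into all
the fragmentation functions and redefine $K$ accordingly, which changes
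none of their ratios. Then Eq.~(\ref{fact}) splits into an even and an
odd sector of identical form,
\begin{equation}
W_N^{h\pm}=K\sum_qw_q\,q_N^\pm D_q^{h\pm},\qquad
E^\pm_{hh'}=\sum_qw_q\,D_q^{h\pm}D_q^{h'\pm}.
\label{pm}
\end{equation}
The weighted $\bar{\Lambda}/\Lambda$ ratio
$R=W^{\bar{\Lambda}}/W^{\Lambda}$ links the two sectors through the
asymmetry $A^{\Lambda}=(1-R)/(1+R)=W^{\Lambda-}/W^{\Lambda+}$.

We first ask what this ratio can determine alone. With three flavors and
$D_u^{\Lambda\pm}=D_d^{\Lambda\pm}$, as in Ref.~\cite{MSY},
Eq.~(\ref{pm}) gives for the proton
\begin{equation}
A^{\Lambda}=
\frac{(4u^-+d^-)D_u^{\Lambda-}+s^-D_s^{\Lambda-}}
{(4u^++d^+)D_u^{\Lambda+}+s^+D_s^{\Lambda+}}.
\label{A}
\end{equation}
Thus $R$ keeps its parton model form and is independent of $Q$. If the
distributions are known, each value of $x$ gives one linear homogeneous
equation for four unknowns, and three independent equations fix their
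ratios. For $s=\bar{s}$, however, $D_s^{\Lambda-}$ is absent. If the
distributions are not known, the replacements
\begin{equation}
q^\pm\to\lambda_q^\pm\,q^\pm,\qquad
D_q^{h\pm}\to D_q^{h\pm}/\lambda_q^\pm,\qquad
\lambda_u^\pm=\lambda_d^\pm,
\label{resc}
\end{equation}
leave every $W_N^h$ at the given $b$ unchanged, for all hadrons and all
$x$, $z$ and $Q$. They alter both ratios of interest. For example,
$\lambda_s^\pm=2$ and $\lambda_u^\pm=1$ turn
$D_u^{\Lambda}/D_s^{\Lambda}=1/4$ into $1/2$. The pair cross sections
alone are also insufficient, since they are invariant under orthogonal
transformations of the $\sqrt{w_q}\,D_q^{h\pm}$ in flavor space.

Together the two processes remove both ambiguities. We work in either
sector and drop the label $\pm$. No relation between the flavors of the
fragmentation functions is assumed now. Choose as many bins $h$ as there
are active flavors, for instance a $\Lambda$, a charged pion and a
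charged kaon, with a charmed hadron bin added for four flavors. Regard
$D_q$ and $W_N$ as vectors with components labeled by $h$, and $E$ as a
matrix. Define the measurable scalar product
\begin{equation}
\langle X,Y\rangle=X^{\rm T}E^{-1}Y,\qquad
\|X\|^2=\langle X,X\rangle .
\label{metric}
\end{equation}
Let $\Pi$ be the projector, orthogonal in this scalar product, onto the
span of the isoscalar yields $W_p+W_n$ measured at $x_1,\ldots,x_m$.
Suppose that (i) $\det E\neq0$, (ii) $u>d$ at the value of $x$ where
$W_p-W_n$ is measured, and (iii) on the points $x_1,\ldots,x_m$ the
function $u+d$ is not a linear combination of the strange and heavy
quark distributions. Our main result is
\begin{equation}
\begin{gathered}
D_u=\frac18\left(\frac53\,\Pi G+G\right),\qquad
D_d=\frac12\left(\frac53\,\Pi G-G\right),\\
G=\sqrt5\,\frac{W_p-W_n}{\|W_p-W_n\|},
\end{gathered}
\label{main}
\end{equation}
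together with, for three flavors,
\begin{equation}
\left(D_s^{\Lambda}\right)^2=E_{\Lambda\Lambda}
-4\left(D_u^{\Lambda}\right)^2-\left(D_d^{\Lambda}\right)^2 .
\label{strange}
\end{equation}
The positive root applies in both sectors when
$D_s^{\Lambda}>|D_{\bar{s}}^{\Lambda}|$. Half the sum and half the
difference of the two sectors then give the six functions
$D_q^{\Lambda}$ and $D_{\bar{q}}^{\Lambda}$.

To prove this, let $V$ be the square matrix with columns
$\sqrt{w_q}\,D_q$. Equation~(\ref{pm}) says that $E=VV^{\rm T}$. By (i),
$V$ is invertible. Hence $E$ is positive definite and
$V^{\rm T}E^{-1}V=1$, that is,
\begin{equation}
\langle D_q,D_{q'}\rangle=\delta_{qq'}/w_q .
\label{ortho}
\end{equation}
Charge symmetry of the nucleon gives
\begin{align}
W_p-W_n&=K\,(u-d)\,(4D_u-D_d),\label{vec}\\
W_p+W_n&=K\Big[(u+d)\,(4D_u+D_d)
+2\sum_{q\neq u,d}w_q\,q\,D_q\Big].\label{sca}
\end{align}
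By Eq.~(\ref{ortho}), $\|4D_u\pm D_d\|^2=5$. The unknown factor $K(u-d)$
in Eq.~(\ref{vec}) is positive by (ii), so it cancels in $G$:
\begin{equation}
G=4D_u-D_d=\frac35\,(4D_u+D_d)+\frac85\,(D_u-D_d).
\label{split}
\end{equation}
Now $\langle D_u-D_d,\,4D_u+D_d\rangle=1-1=0$, and $D_u-D_d$ is also
orthogonal to every other flavor. It is therefore orthogonal to all the
vectors (\ref{sca}), and $\Pi$ annihilates it. By (iii), some linear
combination of the vectors (\ref{sca}) has no strange or heavy term and
a nonzero first term. Hence $\Pi$ leaves $4D_u+D_d$ unchanged. Applying
$\Pi$ to Eq.~(\ref{split}) we obtain
\begin{equation}
\frac53\,\Pi G=4D_u+D_d .
\end{equation}
Adding and subtracting $G$ gives Eq.~(\ref{main}), and
Eq.~(\ref{strange}) is a diagonal element of Eq.~(\ref{pm}). This
completes the proof.

Condition (iii), like (i), can be checked on the data. Without it one
still has $\Pi G=\frac35\Pi(4D_u+D_d)$, so that
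\begin{equation}
\|\Pi G\|^2\le\frac95 ,
\label{test}
\end{equation}
with equality exactly when (iii) holds. If the strange and heavy seas
are symmetric, one value of $x$ is enough in the odd sector. Thus
$D_s^{\Lambda}-D_{\bar{s}}^{\Lambda}$ is obtained even in the case where
it disappears from Eq.~(\ref{A}). A strange asymmetry too small to be
resolved causes only a small error. Indeed, with a single $x$, three
flavors and $\sigma=2s^-/(u^-+d^-)$, Eqs.~(\ref{ortho}) and (\ref{sca})
give $\frac53\Pi G=(4D_u+D_d+\sigma D_s)/(1+\sigma^2/5)$. The parton
distributions themselves come out of the same data, because
$Kq=\langle D_q,W_p\rangle$.

Equation~(\ref{main}) requires no subtraction of charm events. With four
flavors the singlet form factor changes $w_u=w_c$ from $4$ to calculable
values, $\kappa$ in electroproduction and $\kappa'$ in annihilation,
both equal to $4+O(\alpha_s^3)$. With $\omega=\kappa^2/\kappa'$, the
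vectors $\kappa D_u\pm D_d$ have squared norm $\omega+1$ and scalar
product $\omega-1$. The proof then goes through with $5\to\omega+1$,
$3\to\omega-1$ and $8\to2\kappa$ in Eq.~(\ref{main}).

Only the last step, Eq.~(\ref{strange}), needs an additional input when
charm is present. Let $H$ be the bin containing all hadrons with a charm
quark, and let $\eta=D_s^H$. Subtracting the known $u$ and $d$ terms
from $E$ leaves the $2\times2$ matrix
$M_{hh'}=D_s^hD_s^{h'}+w_cD_c^hD_c^{h'}$ for $h,h'\in\{\Lambda,H\}$.
Since $M_{HH}-\eta^2=w_c(D_c^H)^2$ and
$\det M=w_c(D_s^{\Lambda}D_c^H-\eta D_c^{\Lambda})^2$, substitution
shows that
\begin{equation}
D_s^{\Lambda}=
\frac{\eta M_{\Lambda H}+\sqrt{(M_{HH}-\eta^2)\det M}}{M_{HH}}
\label{charm}
\end{equation}
whenever $D_s^{\Lambda}>\eta D_c^{\Lambda}/D_c^H$. The additional input
is $\eta$. A light quark produces charm only from order $\alpha_s^2$,
through a short-distance process that does not distinguish $s$ from $d$.
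Neglecting corrections suppressed by powers of $1/m_c$, one may set
$\eta=D_d^H$, which Eq.~(\ref{main}) supplies.

We now return to the setting of Ref.~\cite{MSY}, with three flavors and
charge symmetry imposed on fragmentation as well. The $\Lambda$ and the
$\pi^+$, with their antiparticles, are then sufficient, at a single
value of $x$. We have $D_d^{\Lambda\pm}=D_u^{\Lambda\pm}$,
$D_d^{\pi\pm}=\pm D_u^{\pi\pm}$ and $D_s^{\pi-}=0$, where the signs
still label the sectors. Equation~(\ref{vec}) gives
\begin{equation}
\rho_\pm\equiv
\frac{W_p^{\Lambda\pm}-W_n^{\Lambda\pm}}{W_p^{\pi\pm}-W_n^{\pi\pm}},
\qquad
\rho_+=\frac{D_u^{\Lambda+}}{D_u^{\pi+}},\qquad
\rho_-=\frac{3D_u^{\Lambda-}}{5D_u^{\pi-}} .
\label{rho}
\end{equation}
Write $(\sqrt5D_u^{h+},D_s^{h+})=\sqrt{E^+_{hh}}\,
(\cos\theta_h,\sin\theta_h)$ and form the two observables
\begin{equation}
\begin{split}
B&=\rho_+\sqrt{E^+_{\pi\pi}/E^+_{\Lambda\Lambda}}
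=\cos\theta_\Lambda/\cos\theta_\pi,\\
C&=E^+_{\Lambda\pi}\Big/\sqrt{E^+_{\Lambda\Lambda}E^+_{\pi\pi}}
=\cos(\theta_\Lambda-\theta_\pi).
\end{split}
\end{equation}
Expanding
$\cos\theta_\pi=\cos[\theta_\Lambda-(\theta_\Lambda-\theta_\pi)]$ gives
$1/B=C+\sin(\theta_\Lambda-\theta_\pi)\tan\theta_\Lambda$. For positive
even functions and $C\neq1$, the flavor ratio is therefore
\begin{equation}
r\equiv\frac{D_u^{\Lambda}+D_{\bar{u}}^{\Lambda}}
{D_s^{\Lambda}+D_{\bar{s}}^{\Lambda}}
=\frac{B\sqrt{1-C^2}}{\sqrt5\,|1-BC|}.
\label{r}
\end{equation}
Next, $E^+_{\Lambda\Lambda}=(5+r^{-2})(D_u^{\Lambda+})^2$ and
$E^-_{\pi\pi}=5(D_u^{\pi-})^2$. Also
$\rho_-/\rho_+=A^{\Lambda}/A^{\pi}$, where the asymmetries are now built
from the $\bar{\Lambda}/\Lambda$ and $\pi^-/\pi^+$ ratios of the $p-n$
yields. With $D_u^{\pi-}>0$, Eq.~(\ref{rho}) then yields
\begin{equation}
\frac{D_u^{\Lambda}-D_{\bar{u}}^{\Lambda}}
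{D_u^{\Lambda}+D_{\bar{u}}^{\Lambda}}
=\frac{B}{3}\,\frac{A^{\Lambda}}{A^{\pi}}
\sqrt{5\,(5+r^{-2})\,\frac{E^-_{\pi\pi}}{E^+_{\pi\pi}}}\;,
\label{unf}
\end{equation}
and Eq.~(\ref{strange}) becomes
\begin{equation}
\left(D_s^{\Lambda}-D_{\bar{s}}^{\Lambda}\right)^2
=E^-_{\Lambda\Lambda}-\frac{25}{9}\,\rho_-^2\,E^-_{\pi\pi}.
\label{sodd}
\end{equation}

The three models are well separated by Eq.~(\ref{r}). As an arithmetic
illustration, take $D_s^{\pi+}/D_u^{\pi+}=1/2$ and neglect unfavored
fragmentation into the $\Lambda$ at large $z$. The values $r=0$, $1/4$
and $1/2$ then correspond to $(B,C)=(0,0.22)$, $(0.50,0.67)$ and
$(0.76,0.87)$. Differentiating Eq.~(\ref{r}) gives
\begin{equation}
\frac{\delta r}{r}=\frac{1}{1-BC}
\left[\frac{\delta B}{B}+\frac{B-C}{1-C^2}\,\delta C\right].
\end{equation}
This equals $1.5\,\delta B/B-0.45\,\delta C$ at the SU(3) point and
$3\,\delta B/B-1.4\,\delta C$ at the pQCD point, so the inversion
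amplifies errors only moderately.

The same measurements give two further relations. From
$E^-_{\Lambda\pi}=(4D_u^{\Lambda-}-D_d^{\Lambda-})D_u^{\pi-}$ and
Eq.~(\ref{vec}) follows the identity
\begin{equation}
\rho_-=E^-_{\Lambda\pi}/E^-_{\pi\pi}.
\label{ident}
\end{equation}
It predicts the excess of $\Lambda$ over $\bar{\Lambda}$ in the $p-n$
yields, relative to that of $\pi^+$ over $\pi^-$, at every $x$ and $Q$
from annihilation data alone. It does not rely on charge symmetry for
the $\Lambda$. Secondly, let $\rho'_-$ be defined like $\rho_-$ with
$p+n$ in place of $p-n$. Equation~(\ref{sca}) gives
$\rho'_-=[5(u^-+d^-)D_u^{\Lambda-}+2s^-D_s^{\Lambda-}]/
[3(u^-+d^-)D_u^{\pi-}]$, and so
\begin{equation}
\frac{s-\bar{s}}{u^-+d^-}=
\frac{5D_u^{\Lambda-}}{2D_s^{\Lambda-}}
\left(\frac{9\rho'_-}{25\rho_-}-1\right).
\label{ssbar}
\end{equation}
The sensitivity of $\Lambda$ and $\bar{\Lambda}$ production to
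$s-\bar{s}$ is well known \cite{ABDLM,CDM}. In Eq.~(\ref{ssbar}) the
coefficient is itself measured, through Eqs.~(\ref{r})--(\ref{sodd}).

It remains to connect $D_q(z,b)$ with the collinear functions
$\hat{D}_j(z)$, in terms of which the models are stated. We keep three
flavors. For $b\Lambda_{\rm QCD}\ll1$ and up to a common factor,
\begin{equation}
D_q(z,b)=\sum_j\int_z^1\frac{\d\xi}{\xi}\,
{\mathcal C}_{qj}(\xi)\,\hat{D}_j(z/\xi),
\label{ope}
\end{equation}
with $\hat{D}_j$ taken at a scale of order $1/b$. The kernels are known
through three loops \cite{ESV,LYZZ,EMV}. By flavor symmetry and charge
conjugation of the kernels, each of the five combinations
$D_u^\pm-D_d^\pm$, $D_u^\pm-D_s^\pm$ and $\sum_qD_q^-$ involves only its
own collinear counterpart. The corresponding kernel is
$\delta(1-\xi)+O(\alpha_s)$, which is inverted order by order using only
momentum fractions above $z$. These five collinear combinations thus
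follow through order $\alpha_s^3$ without any gluon fragmentation
function. Only the sixth, $\sum_q\hat{D}_q^+$, requires $\hat{D}_g$,
from order $\alpha_s$ on.

The limit $z\to1$, which distinguishes the models, needs no such
conversion. Through three loops the part of ${\mathcal C}_{qj}$ that is
singular as a distribution at $\xi=1$ is
$\delta_{qj}\{c_0\delta(1-\xi)+c_1[1/(1-\xi)]_+\}$, with flavor
independent coefficients. The remainder grows at most like a power of
$\ln(1-\xi)$ \cite{ESV,LYZZ,EMV}. Put $t=1-z$. Suppose that, for some
$\beta\ge1$, $\hat{D}_s\ge{\rm const}\cdot t^\beta>0$,
$\hat{D}_s'=O(t^{\beta-1})$, and $\hat{D}_j=O(t^\beta)$ for all partons.
Suppose also that $\hat{D}_u/\hat{D}_s$ approaches $r_0$ with
$(\hat{D}_u-r_0\hat{D}_s)'=O(t^{\beta+\epsilon-1})$, where
$0<\epsilon\le1$. For any $F$ with $F(1)=0$ and $F'=O(t^{\gamma-1})$,
$\gamma\ge1$, the plus distribution gives
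\begin{equation}
F(z)\ln t+\int_z^1\d\xi\,\frac{F(z/\xi)/\xi-F(z)}{1-\xi}
=O(t^\gamma\ln t),
\end{equation}
because the integrand is $O(t^{\gamma-1})$. The remainders of the
kernels contribute $O(t^{\beta+1})$ up to logarithms. Each perturbative
coefficient of $D_u-r_0D_s$ is therefore $O(t^{\beta+\epsilon})$, and
each coefficient of $D_s$ is $O(t^\beta)$, again up to logarithms. The
lowest coefficient of $D_s$ is $\hat{D}_s$. It follows that
$D_u/D_s\to r_0$ in each of these orders, within the small-$b$ expansion
(\ref{ope}).

The limits of these results should be kept in mind. They are exact in
$\alpha_s$ for the weighted cross sections (\ref{def}), whereas for
yields integrated over $q_T$ without a weight they hold only at leading
order. We have not calculated the power corrections, which include
hadron masses, target fragmentation, and the part of the integrals
(\ref{def}) at $q_T\sim Q$ discussed in Ref.~\cite{BGMP}. They should
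not be presumed small at HERMES energies, and an electron-ion collider
combined with Belle~II is the more natural setting. QED radiation,
violation of charge symmetry, and nuclear effects in the neutron yields
are also neglected, and decay products must be counted in the same way
in both experiments. Equations~(\ref{test}) and (\ref{ident}) and the
$Q$-independence of $R$ allow these approximations to be tested. We have
not analyzed data or estimated the required luminosity.

In summary, the weighted $\bar{\Lambda}/\Lambda$ ratio, together with
the hyperon and meson yields and the back-to-back pair cross sections,
determines all six light flavor fragmentation functions of the $\Lambda$
through Eqs.~(\ref{main}) and (\ref{strange}). The determination holds
to all orders in $\alpha_s$ at leading power and uses no fitted parton
distribution. With charge symmetry in fragmentation it reduces to
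Eqs.~(\ref{r})--(\ref{sodd}), which make
$D_{\bar{u}}^{\Lambda}/D_u^{\Lambda}$ and $D_u^{\Lambda}/D_s^{\Lambda}$
directly measurable, and the same data give the strange asymmetry of the
nucleon.

\end{document}
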